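\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Gr}{\mathbf G}
\newcommand{\y}{\mathbf y}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf A short proof of Roth's theorem in many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a set $A\subseteq\{1,\dots,N\}$ with no solution in distinct integers to a given invariant equation in at least four variables satisfies $|A|\ll N\exp(-c(\log N/\log\log N)^{1/5})$. This contains the theorem of Schoen and Shkredov on equations in six or more variables. A greedy packing argument takes the place of Chang's lemma.
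\end{abstract}

\section{Introduction}

Sets without three-term arithmetic progressions are sparse: Roth \cite{Roth} bounded their density in $\{1,\dots,N\}$ by $O(1/\log\log N)$. After many improvements, among them \cite{Bourgain,SandersRoth}, Kelley and Meka \cite{KM} reached a bound of the form $\exp(-(\log N)^{c})$. Their exponent was raised by Bloom and Sisask \cite{BS} and by Raghavan \cite{Raghavan}.

The same question can be asked for any invariant equation
\begin{equation}\label{e}
a_1x_1+\dots+a_kx_k=0,
\end{equation}
where $a_1,\dots,a_k$ are nonzero integers with sum zero. If just one coefficient is negative, Behrend's construction \cite{Behrend} gives sets of density $\exp(-C\sqrt{\log N})$ with only constant solutions. The first upper bound of this shape is due to Schoen and Shkredov \cite{SSh}, who treated $k\ge6$. Their 2011 preprint states the density bound $\exp(-c(\log N/\log\log N)^{1/6})$, and the journal version states $\exp(-c(\log N)^{1/7})$. Schoen and Sisask \cite{SSi} obtained the exponent $1/7$ with four variables, and Ko\'sciuszko \cite{Kos} obtained exponents tending to $1/6$ as $k$ grows.

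Our purpose is to prove the following theorem, which implies each of these three results, from first principles.

\begin{theorem}\label{main}
Let $k\ge4$ and $N\ge3$. If $A\subseteq\{1,\dots,N\}$ contains no solution to \eqref{e} with $x_1,\dots,x_k$ distinct, then
\[
|A|\ll \exp\Big(-c\Big(\frac{\log N}{\log\log N}\Big)^{1/5}\Big)N,
\]
where $c>0$ and the implied constant depend only on $a_1,\dots,a_k$.
\end{theorem}

For the model equation of \cite{SSh}, this and Behrend's example give the following.

\begin{corollary}
The largest size $r(N)$ of a subset of $\{1,\dots,N\}$ with no solution to $x_1+\dots+x_5=5y$ in distinct integers satisfies
\[
N\exp\big(-C(\log N)^{1/2}\big)\ll r(N)\ll N\exp\big(-c(\log N/\log\log N)^{1/5}\big).
\]
\end{corollary}

The proofs in \cite{SSh,SSi,Kos} rest on three tools, first combined by Sanders \cite{Sanders}. These are the $L^p$ almost-periodicity theorem of Croot and Sisask \cite{CS} for large $p$, the passage to a high convolution power of the set of almost-periods, and a version of Chang's spectral lemma \cite{Chang} relative to Bohr sets. Recently Fei \cite{Fei} and Hosseini, Kelley and Lovett \cite{HKL} lowered the dimension in Sanders' theorem from $\log^4(2/\alpha)$ to $\log^3(2/\alpha)$, for sets of density $\alpha$ in the whole group. Both papers still use Chang's lemma.

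We need none of the three tools. To avoid the first two we use an idea from \cite[Section 3.2]{HKL}: Croot--Sisask sampling is applied in $L^2$ to an exponential of a convolution. This idea also accounts for the better exponent. We write the exponential as a product, so that only a variance has to be computed.

The main new step is Lemma \ref{packing}, which removes the third tool. It goes directly from the random samples to a Bohr set of almost-periods, with no large spectrum and no dissociated sets. Each element that fails to be an almost-period lets us double the number of disjoint translates of the set of good samples, at the cost of discarding a quarter of that set. There is room for only a few such steps. Since this is a volume argument, it works inside a Bohr set exactly as it does in a group.

The rest of the proof is elementary counting. As in \cite{SSi}, a sumset that misses a fixed proportion of the ambient set forces a density increment. As in \cite{KM}, we start from a place where no increment is possible. Beyond the pigeonhole principle we use only Parseval's formula, the inequalities of Markov and Jensen, and Bertrand's postulate.

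Section \ref{s:model} shows the plan in a vector space; it is an illustration and is not used later. Section \ref{s:bohr} proves two facts about Bohr sets. Section \ref{s:sanders} contains the packing lemma and the local form of Sanders' theorem that we need. Theorem \ref{main} is deduced in Section \ref{s:proof}.

\section{Notation}

Let $\Gr$ be a finite abelian group. For functions $F,F'$ on $\Gr$, an element $t\in\Gr$ and a character $\gamma$, put
\[
\tau_tF(x)=F(x+t),\qquad (F*F')(x)=\sum_yF(y)F'(x-y),\qquad \widehat F(\gamma)=\sum_xF(x)\overline{\gamma(x)},
\]
and $\|F\|_2^2=\sum_x|F(x)|^2$. Then $\widehat{\tau_tF}(\gamma)=\gamma(t)\widehat F(\gamma)$, and Parseval's formula reads $\sum_\gamma|\widehat F(\gamma)|^2=|\Gr|\,\|F\|_2^2$.

We write $1_X$ for the indicator function of $X$, $\mu_X=1_X/|X|$, and $\E_{x\in X}$ for the average over $X$. The dilate $\{bx:x\in X\}$ is $b\cdot X$, while $kX$ is the $k$-fold sumset. The group acts on $n$-tuples diagonally: $\y+t=(y_1+t,\dots,y_n+t)$. Accordingly $\Omega+B=\{\y+t:\y\in\Omega,\ t\in B\}$ for $\Omega\subseteq\Gr^n$ and $B\subseteq\Gr$. Logarithms are natural.

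\section{Finite fields model}\label{s:model}

In this section $k=4$ and $q$ is a fixed prime dividing none of the $a_i$. In a vector space, Theorem \ref{local} below has the following consequence.

\begin{lemma}\label{ff}
Let $H$ be a finite vector space over $\F_q$, let $K\ge2$, and let $X,Y,S\subseteq H$ satisfy $|X|,|Y|\ge|H|/K$ and $|S|\le0.6|H|$. If $x+y\in S$ for at least $90\%$ of the pairs $(x,y)\in X\times Y$, then $\|\mu_Y*\mu_D\|_\infty\ge1.1/|H|$ for some subspace $D$ of codimension at most $m(K)=O(\log^3K)$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{local} with $\Gamma=\emptyset$, $Z=H$ and $g=1_S-0.6$, and let $D$ be the common kernel of the characters in $\Gamma'$. Then $\mu_Y*\mu_D$ gives mass at least $0.6+1/16>0.66$ to a translate of $S$.
\end{proof}

\begin{theorem}
If $A\subseteq\F_q^d$ has no solution to \eqref{e} in distinct elements, then $|A|\ll q^d\exp(-cd^{1/4})$.
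\end{theorem}

\begin{proof}
Let $A\ne\emptyset$, $K=2q^d/|A|$ and $m=m(K)$. Choose an affine subspace $x+H$ maximizing $1.05^{-\operatorname{codim}(H)/m}|A\cap(x+H)|/|H|$. Comparison with the whole space shows that $\operatorname{codim}H=O(m\log K)$ and that the sets $X_i=a_i\cdot((A-x)\cap H)$ have density at least $1/K$ in $H$.

For $i=1,2$ let $S_i$ be the set on which $\mu_{X_i}*\mu_{X_{i+2}}\ge1/(10|H|)$. Then $|S_i|>0.6|H|$, since otherwise Lemma \ref{ff} would contradict maximality. So $|S_1\cap(-S_2)|\ge|H|/5$, which gives at least $|H|^3/(500K^4)$ solutions to \eqref{e} in $A\cap(x+H)$. At most $6|H|^2$ solutions there have a repeated entry. Hence $|H|\ll K^4$ and $d\ll\log^4K$.
\end{proof}

\section{Basic properties of Bohr sets}\label{s:bohr}

\begin{definition}
For a set $\Gamma$ of characters of $\Gr$ and $\rho>0$, the \emph{Bohr set} of \emph{dimension} $|\Gamma|$ and \emph{radius} $\rho$ is
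\[
B=B(\Gamma,\rho)=\{x\in\Gr:\ |\gamma(x)-1|\le\rho\ \text{ for all }\gamma\in\Gamma\}.
\]
We regard $\Gamma$ and $\rho$ as part of the data, and write $B_r=B(\Gamma,r\rho)$.
\end{definition}

The function $x\mapsto|\gamma(x)-1|$ is even and subadditive. Hence $0\in B=-B$ and $B_r+B_s\subseteq B_{r+s}$.

\begin{lemma}\label{size}
If $\rho\le1$, then $|B(\Gamma,\rho)|\ge(\rho/8)^{|\Gamma|}|\Gr|$.
\end{lemma}

\begin{proof}
Cut the unit circle into at most $8/\rho$ arcs of length at most $\rho$. By pigeonhole, there is a set of at least $(\rho/8)^{|\Gamma|}|\Gr|$ elements on which each $\gamma\in\Gamma$ stays within one arc. All differences of these elements lie in $B(\Gamma,\rho)$.
\end{proof}

A crude form of Bourgain's regularity \cite{Bourgain} will be enough. For $\Gr=\Z_p$ with $p$ prime, put
\begin{equation}\label{par}
\eta=\frac1{1000k},\qquad \theta=\frac1{\log^2p},\qquad B^+=B_{1+\theta}.
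\end{equation}

\begin{definition}
A Bohr set $B\subseteq\Z_p$ is \emph{regular} if $|B^+|\le(1+\eta)|B|$.
\end{definition}

\begin{lemma}\label{reg}
Let $p$ be large in terms of $k$. For every Bohr set $B\subseteq\Z_p$ there is $r\in[1/2,1]$ such that $B_r$ is regular.
\end{lemma}

\begin{proof}
The numbers $r=(1+\theta)^i/2$ with $0\le i\le\lfloor1/(2\theta)\rfloor$ lie in $[1/2,1]$. If none of them works, then $p\ge|B|\ge(1+\eta)^{\lfloor1/(2\theta)\rfloor}$, which is false for large $p$.
\end{proof}

If $b$ is an integer not divisible by $p$, then $b\cdot B$ is the Bohr set of the same radius defined by the characters $x\mapsto\gamma(b^{-1}x)$, $\gamma\in\Gamma$. It is regular whenever $B$ is, and it lies in $B_{|b|}$.

\section{A local form of Sanders' theorem}\label{s:sanders}

The next theorem says that a bounded function with a large average over $X+Y$ still has a large average when $X$ is replaced by a suitable translate of a Bohr set. Here $\Gr$ is any finite abelian group, and regularity plays no part.

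\begin{theorem}\label{local}
For every $K\ge2$ there is a positive integer $m=m(K)=O(\log^3K)$ with the following property. Let $B=B(\Gamma,\rho)$ with $\rho\le1$, let $g:\Gr\to[-1,1]$, and let $X,Y,Z\subseteq\Gr$ be nonempty sets with
\[
X\cup(\operatorname{supp}g-Y)\subseteq Z,\qquad |Z|\le K|X|,\qquad |Y+B|\le K|Y|.
\]
Suppose that $\E_{x\in X}\E_{y\in Y}\,g(x+y)\ge1/4$. Then there is $\Gamma'\supseteq\Gamma$ with $|\Gamma'|\le|\Gamma|+m$ such that every nonempty $D\subseteq B(\Gamma',\rho/m)$ satisfies
\[
\max_{z\in\Gr}\ \E_{t\in D}\E_{y\in Y}\,g(z+t+y)\ge1/16.
\]
\end{theorem}

The Bohr set comes from the following packing lemma.

\begin{lemma}\label{packing}
Let $B=B(\Gamma,\rho)$ with $\rho\le1$, let $0<\sigma\le1$ and $R>0$, and let $n,\ell$ be positive integers. Let $F$ and $F_\y$, $\y\in\Gr^n$, be functions on $\Gr$ with $\|F\|_2\le R$ and $F_{\y+t}=\tau_tF_\y$ for all $\y$ and $t$. Suppose that $\Omega\subseteq\Gr^n$ satisfies
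\[
|\Omega+B|<(3/2)^\ell|\Omega|\qquad\text{and}\qquad\|F_\y-F\|_2\le\sigma R\quad\text{for all }\y\in\Omega.
\]
Then there is $\Gamma'\supseteq\Gamma$ with $|\Gamma'|\le|\Gamma|+\ell$ such that $\|\tau_tF-F\|_2\le7\sigma R$ for all $t\in B(\Gamma',\sigma\rho/\ell)$.
\end{lemma}

\begin{proof}
Suppose not. Starting from $\Omega_0=\Omega$, we choose an element $t_j$, a character $\gamma_j$ and a nonempty set $\Omega_j\subseteq\Omega_{j-1}$ for $j=1,\dots,\ell$ in turn. By assumption there is
\[
t_j\in B(\Gamma\cup\{\gamma_1,\dots,\gamma_{j-1}\},\sigma\rho/\ell)
\]
such that
\[
\|\tau_{t_j}F-F\|_2^2>49\sigma^2R^2\ge9\sigma^2\|F\|_2^2+36\,\E_{\y\in\Omega_{j-1}}\|F_\y-F\|_2^2 .
\]
Expand the first and last expressions by Parseval's formula. The strict inequality must hold at some character $\gamma_j$. With $r_j=|\gamma_j(t_j)-1|$, this means
\[
r_j^2|\widehat F(\gamma_j)|^2>9\sigma^2|\widehat F(\gamma_j)|^2+36\,\E_{\y\in\Omega_{j-1}}|\widehat{F_\y}(\gamma_j)-\widehat F(\gamma_j)|^2 .
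\]
In particular $\widehat F(\gamma_j)\ne0$ and $r_j>3\sigma$. Put
\[
\phi_j(\y)=\widehat{F_\y}(\gamma_j)/\widehat F(\gamma_j),\qquad \Omega_j=\{\y\in\Omega_{j-1}:\ |\phi_j(\y)-1|\le r_j/3\}.
\]
The mean of $|\phi_j-1|^2$ over $\Omega_{j-1}$ is less than $r_j^2/36$, so $|\Omega_j|\ge\frac34|\Omega_{j-1}|$ by Markov's inequality.

We claim that the $2^\ell$ translates $\Omega_\ell+\sum_{i\in I}t_i$, $I\subseteq\{1,\dots,\ell\}$, are pairwise disjoint. If two of them meet, consider the least $j$ that lies in exactly one of the two index sets. We get $\y\in\Omega_\ell$ and $\y+s\in\Omega_\ell$, where $s=t_j+\sum_{i>j}e_it_i$ with $e_i\in\{-1,0,1\}$. Since $|\gamma_j(t_i)-1|\le\sigma/\ell$ for $i>j$,
\[
|\gamma_j(s)-1|\ge r_j-\sigma>2r_j/3.
\]
But $\phi_j(\y+s)=\gamma_j(s)\phi_j(\y)$, and therefore
\[
|\gamma_j(s)-1|\le|\gamma_j(s)(1-\phi_j(\y))|+|\phi_j(\y+s)-1|\le2r_j/3.
\]
This proves the claim. Every sum $\sum_{i\in I}t_i$ lies in $B$, so $|\Omega+B|\ge2^\ell(3/4)^\ell|\Omega|$, contrary to the hypothesis.
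\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\sigma=1/100$. Let $n=O(\log^2K)$ be the least positive integer with $\exp(\sigma\sqrt n/32)\ge K/\sigma^2$, and let $\delta=\sigma/(2\sqrt n)$. For $x\in\Gr$ and $\y\in\Gr^n$ put
\[
f(x)=\E_{y\in Y}\,g(x+y),\qquad F(x)=(1+\delta f(x))^n,\qquad F_\y(x)=\prod_{i=1}^n(1+\delta g(x+y_i)).
\]
Then $F_{\y+t}=\tau_tF_\y$ and $\E_{\y\in Y^n}F_\y=F$. Outside $Z$ we have $F=F_\y=1$ for all $\y\in Y^n$.

Write $R=(\sum_{x\in Z}F(x)^2)^{1/2}$ and $\lambda=(1+\delta/8)^n$. Jensen's inequality on $X$ gives
\begin{equation}\label{mass}
R^2\ge(1+\delta/4)^{2n}|X|\ge\lambda^2(1+\delta/16)^{2n}|X|\ge\lambda^2e^{\delta n/16}|X|\ge\lambda^2|Z|/\sigma^2 .
\end{equation}
In particular $\|F-1\|_2\le R+|Z|^{1/2}\le2R$.

Next we bound the variance of $F_\y(x)$. Since $|g|\le1$ and $1+\delta f\ge1/2$,
\[
\E_{y\in Y}(1+\delta g(x+y))^2\le(1+\delta f(x))^2+\delta^2\le(1+\sigma^2/n)(1+\delta f(x))^2.
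\]
Taking $n$th powers, we get $\E_{\y\in Y^n}F_\y(x)^2\le e^{\sigma^2}F(x)^2\le(1+2\sigma^2)F(x)^2$. Subtracting $F(x)^2$ and summing over $x\in Z$ gives $\E_{\y\in Y^n}\|F_\y-F\|_2^2\le2\sigma^2R^2$. By Markov's inequality the set
\[
\Omega=\{\y\in Y^n:\ \|F_\y-F\|_2\le2\sigma R\}
\]
contains at least half of $Y^n$. Hence $|\Omega+B|\le|Y+B|^n\le2K^n|\Omega|$.

Let $\ell=O(\log^3K)$ be the least integer with $(3/2)^\ell>2K^n$, and let $m=100\ell$. Apply Lemma \ref{packing} to the functions $F-1$ and $F_\y-1$, with $2R$ in place of $R$. We obtain $\Gamma'\supseteq\Gamma$ with $|\Gamma'|\le|\Gamma|+m$ and
\begin{equation}\label{ap}
\|\tau_tF-F\|_2\le14\sigma R\qquad\text{for all }t\in B(\Gamma',\rho/m).
\end{equation}

Now let $D\subseteq B(\Gamma',\rho/m)$ be nonempty. For $t\in D$ put $E_t=\{x\in Z:f(x+t)<1/8\}$. On $E_t$ we have $0<F\le|\tau_tF-F|+\lambda$. So by \eqref{ap}, \eqref{mass} and the triangle inequality,
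\[
\sum_{x\in E_t}F(x)^2\le\big(14\sigma R+\lambda|Z|^{1/2}\big)^2\le(15\sigma R)^2\le\frac1{40}\sum_{x\in Z}F(x)^2 .
\]
Averaging over $t$, we find $z\in Z$ that belongs to $E_t$ for at most $|D|/40$ elements $t\in D$. As $f\ge-1$, it follows that $\E_{t\in D}f(z+t)\ge\frac{39}{40}\cdot\frac18-\frac1{40}>\frac1{16}$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

Let $A$ be as in Theorem \ref{main}. From now on constants may depend on $a_1,\dots,a_k$. We may assume that $A$ is nonempty and $N$ is large. Take a prime $p$ with $N\sum|a_i|<p\le2N\sum|a_i|$ and view $A$ as a subset of $\Z_p$. Neither $A$ nor any of its translates contains a solution to \eqref{e} in distinct residues. Put
\[
K=2p/|A|,\qquad L=\log K,\qquad m=m(K)=O(L^3),\qquad b_i=\prod_{h\ne i}a_h.
\]
It suffices to prove that
\begin{equation}\label{goal}
\log p\ll L^5\log\log p .
\end{equation}
We may therefore suppose that $L^5\le\log p$. With $\eta,\theta$ as in \eqref{par}, the numbers $k$, $m$ and $|b_i|$ are then at most $1/(2\theta)$.

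Let $\mathcal B_j$ be the family of regular Bohr sets of dimension at most $jm$ and radius in $[\theta^{7j},1]$. Let $\alpha_j$ be the largest density of $A$ on a translate of a member of $\mathcal B_j$. Since $\Z_p=B(\emptyset,1)\in\mathcal B_0$, we have $2/K=\alpha_0\le\alpha_1\le\dots\le1$. Hence $\alpha_{j+1}\le(1+\eta)\alpha_j$ for some $j=O(L)$. Fix this $j$ and put $\alpha=\alpha_j$. After translating $A$, we have $|A\cap B|=\alpha|B|$ for some $B\in\mathcal B_j$. The family $\mathcal B_{j+1}$ is closed under dilation by each $b_i$, so
\begin{equation}\label{max}
|A\cap(x+b_i\cdot D)|\le(1+\eta)\alpha|D|\qquad\text{for all }x\in\Z_p,\ D\in\mathcal B_{j+1},\ 1\le i\le k.
\end{equation}

By Lemma \ref{reg} there are regular Bohr sets $U,V,W$, with the same characters as $B$, such that each radius in the sequence $B,U,V,W$ is between $\theta^2$ and $2\theta^2$ times the previous one. Then $U,V,W\in\mathcal B_{j+1}$ and
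\begin{equation}\label{nest}
B+b_i\cdot U\subseteq B^+,\qquad U+kV\subseteq U^+,\qquad V+2W\subseteq V^+.
\end{equation}
Put $U_1=U_2=U$ and $U_3=\dots=U_k=V$. The first lemma is the usual averaging argument, as in \cite{SandersRoth,SSh}.

\begin{lemma}\label{centre}
There is $x_0\in\Z_p$ such that the sets $X_i=\{u\in U_i:x_0+b_iu\in A\}$, $1\le i\le k$, satisfy $|U_i^+|\le K|X_i|$ and
\begin{equation}\label{flat}
\|\mu_{X_i}*\mu_D\|_\infty\le1.01/|U_i^+|\qquad\text{for all }D\in\mathcal B_{j+1}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $x_0$ uniformly from $B^+$. For each $u\in U_i$ we have $(A\cap B)-b_iu\subseteq B^+$ by \eqref{nest}. So $x_0+b_iu\in A$ with probability at least $|A\cap B|/|B^+|\ge(1-\eta)\alpha$. Hence some $x_0$ gives $\sum_i|X_i|/|U_i|\ge k(1-\eta)\alpha$. By \eqref{max} no term of this sum exceeds $(1+\eta)\alpha$, so every term is at least $(1-2k\eta)\alpha$. Thus
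\[
|X_i|\ge\frac{1-2k\eta}{1+\eta}\,\alpha|U_i^+|\ge0.997\,\alpha|U_i^+|\ge|U_i^+|/K.
\]
Also $|X_i\cap(z+D)|\le(1+\eta)\alpha|D|$ for all $z$, by \eqref{max} with $x=x_0+b_iz$. Dividing by $|X_i||D|$ gives \eqref{flat}.
\end{proof}

Fix these sets $X_i$. The second lemma shows that the popular sums of $X_1+X_3$, and those of $X_2+X_4$, fill more than half of $U^+$.

\begin{lemma}\label{popular}
For $i=1,2$ the set $S_i=\{s:\ (\mu_{X_i}*\mu_{X_{i+2}})(s)\ge1/(10|U^+|)\}$ has more than $0.6|U^+|$ elements.
\end{lemma}

\begin{proof}
Write $X=X_i$, $Y=X_{i+2}$, $S=S_i$, and suppose that $|S|\le0.6|U^+|$. Let $g=1_S-1_S*\mu_W$. The measure $\mu_X*\mu_Y$ is supported on $U+V\subseteq U^+$, so it gives $S$ mass at least $0.9$. By \eqref{flat}, the measure $\mu_X*\mu_Y*\mu_W$ gives $S$ mass at most $0.606$. Since $W=-W$, it follows that
\[
\E_{x\in X}\E_{y\in Y}\,g(x+y)\ge0.9-0.606>1/4.
\]
Moreover $\operatorname{supp}g-Y\subseteq U+3V\subseteq U^+$, $|U^+|\le K|X|$ and $|Y+W|\le|V^+|\le K|Y|$. So Theorem \ref{local} applies, with $Z=U^+$ and with $W$ as the Bohr set.

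Use Lemma \ref{reg} to shrink the resulting Bohr set to a regular one, $D\subseteq W$. Its dimension is at most $jm+m$ and its radius is at least $\theta^{7j+6}/(2m)\ge\theta^{7j+7}$, so $D\in\mathcal B_{j+1}$. With $Q=\mu_Y*\mu_D$, the theorem gives $z$ such that
\[
\frac1{16}\le\sum_vQ(v)g(z+v)=\sum_{v\in S-z}\big(Q(v)-(Q*\mu_W)(v)\big).
\]
By \eqref{nest} and \eqref{flat}, both $Q$ and $Q*\mu_W$ are probability measures supported on $V^+$ and bounded by $1.01/|V^+|$. The last sum is therefore at most
\[
\sum_{v\in V^+}\Big(\frac{1.01}{|V^+|}-(Q*\mu_W)(v)\Big)=0.01,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We count the solutions to $u_1+\dots+u_k=0$ with $u_i\in X_i$. Fix $u_5,\dots,u_k$ and let $w$ be their sum, with $w=0$ if $k=4$. By \eqref{nest}, both $S_1$ and $-w-S_2$ lie in $U^+$. By Lemma \ref{popular} they share at least $|U^+|/5$ elements $s$. For each such $s$ there are at least $|X_1||X_2||X_3||X_4|/(100|U^+|^2)$ ways to have $u_1+u_3=s$ and $u_2+u_4=-w-s$. So the total number of solutions is at least
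\[
\frac{|X_1|\cdots|X_k|}{500|U^+|}\ge\frac{(|V|/K)^k}{500p}.
\]

Since $\sum a_i=0$ and $a_ib_i$ does not depend on $i$, the substitution $x_i=x_0+b_iu_i$ maps these solutions injectively to solutions of \eqref{e} in $A$. Each of the latter has two equal entries. There are at most $k^2p^{k-2}$ such solutions in $\Z_p$: once the equal pair is chosen, the equation determines a third entry from the others. Therefore
\[
p\le500k^2\,(Kp/|V|)^k.
\]
Finally, $V\in\mathcal B_{j+1}$, so Lemma \ref{size} gives
\[
\log(p/|V|)\le(j+1)m\log\big(8\theta^{-7(j+1)}\big)\ll L^5\log\log p.
\]
The last two inequalities imply \eqref{goal}, and the theorem follows because $|A|=2pe^{-L}$.
\end{proof}

\end{document}
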